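\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[The NLS equation with $t$-periodic data: An elementary approach]{The nonlinear Schr\"odinger equation with $t$-periodic data: An elementary approach to the perturbative Neumann value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We consider perturbative solutions of the nonlinear Schr\"odinger equation on the half-line whose Dirichlet and Neumann values become periodic for large $t$. A theorem of Lenells and Fokas determines the periodic Neumann profile from the periodic Dirichlet profile to all orders. We give a short proof of this theorem which uses no Floquet theory, no matrix eigenfunctions, and no normalization at $t=\infty$. The proof compares two explicit solutions of scalar Riccati equations, and at each order this comparison is a first order linear ODE with a constant coefficient. It also shows that the assumed rate of convergence $O(t^{-7/2})$ of the boundary values can be replaced by $o(1)$.
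\end{abstract}

\maketitle

\noindent
{\small{\sc AMS Subject Classification (2020)}: 35Q55, 37K15.}

\noindent
{\small{\sc Keywords}: Dirichlet to Neumann map, time-periodic data, Riccati equation.}

\section{Introduction}
The spectral analysis of an integrable PDE on the half-line involves more boundary values than one is free to prescribe. For the nonlinear Schr\"odinger (NLS) equation
\begin{align}\label{nls}
 iu_t + u_{xx} - 2\lambda |u|^2 u = 0, \qquad x>0, \quad t>0, \quad \lambda = \pm 1,
\end{align}
it involves both
$$g_0(t) = u(0,t) \qquad \text{and} \qquad g_1(t) = u_x(0,t),$$
so that one is led to study the Dirichlet to Neumann map $g_0 \mapsto g_1$. This map was analyzed perturbatively in \cite{trilogy1, trilogy2}, and in \cite{trilogy2} the large $t$ behavior of $g_1$ was found to third order for a sine-wave Dirichlet datum. For the focusing equation, the pairs of single exponentials which can arise as the asymptotic forms of $g_0$ and $g_1$ were classified in \cite{BKS}.

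Suppose that $g_0$ and $g_1$ approach periodic functions $g_0^b$ and $g_1^b$ as $t\to\infty$. Lenells and Fokas \cite[Theorem 3.2]{LF2} proved that, for perturbative solutions which stay bounded in $L^1$, an algebraic recursion gives the Fourier coefficients of $g_1^b$ in terms of those of $g_0^b$ to all orders. The result was announced in \cite{FL}. The same algorithm is applied to the KdV equation in \cite[Appendix C]{BL}, where the asymptotic periodicity of the relevant eigenfunction is taken as an assumption. Linear versions are developed in \cite{FvdW, FPS}.

The only proof of the NLS theorem that we know of is the original one, which builds on the formalism of \cite{LF1}. It introduces the monodromy matrix of the periodic $t$-part of the Lax pair and expands its eigenvalues, its eigenvectors, and its logarithm in the small parameter. These expansions are used to construct an eigenfunction normalized at $t=\infty$, which is then linked by the global relation to an eigenfunction normalized at $x=\infty$. A Riccati equation enters at the last step.

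Here we show that the Riccati equation alone suffices. The proof consists of three observations, each valid order by order.
\begin{enumerate}[1.]
\item An integral over $x$ defines a solution $Q(t,k)$ of the Riccati equation with coefficients $g_0,g_1$. It is bounded uniformly in $t$ and in the spectral parameter $k$, $\im k>0$.
\item An integral over one period defines a periodic solution $Q^b(t,k)$ of the Riccati equation with coefficients $g_0^b,g_1^b$. It is meromorphic in $k$.
\item If $k$ lies in the first quadrant, then $Q-Q^b$ is a bounded solution of an unstable linear ODE whose forcing tends to zero. Hence $Q-Q^b\to0$.
\end{enumerate}
It follows that $Q^b$ has no poles in the closed first quadrant, and this statement, written in Fourier coefficients, is the recursion.

The Riccati equation for $Q^b$, the use of the $L^1$ bound to exclude poles, and the final passage to Fourier coefficients are taken from \cite{LF2}. The function $Q$ is a perturbative Weyl function; the time evolution of Weyl functions on the half-line is well known, see \cite{S1, S2} and the references therein. The formulas that we use for bounded and for periodic solutions of a linear ODE are classical, cf. \cite{C}. Our contribution is the direct comparison of $Q$ with $Q^b$, which replaces Section 4 and Steps 1--3 of Section 5 of \cite{LF2}. None of the results of the cited papers is used in the proof.

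\begin{remark}
In \cite{LF2} the boundary values are required to converge at the rate $O(t^{-7/2})$, and it is suggested there that less should be enough. We need no rate at all. As in \cite{LF2}, the asymptotic periodicity of $g_1$ is a hypothesis, and the power series are not claimed to converge. See \cite{AK} for the status of the nonperturbative problem.
\end{remark}

\section{The perturbative Dirichlet to Neumann map}
All series in the real parameter $\epsilon$ are formal, and $\{\cdots\}_N$ stands for the coefficient of $\epsilon^N$. If $f_1,f_2,\dots$ are given, we write $f=\sum_{N\geq1}\epsilon^Nf_N$. We let
$$D=\{k\in\C \mid \re k>0, \ \im k>0\},$$
and we fix $\omega>0$ and $\tau=2\pi/\omega$. For $n\in\Z$, the polynomial $4k^2+n\omega$ vanishes at exactly one point of $\bar D$, namely
$$k_1(n)=\begin{cases} \frac{i}{2}\sqrt{n\omega}, & n\geq0,\\[2pt] \frac12\sqrt{-n\omega}, & n<0.\end{cases}$$

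\subsection{Main result}

\begin{definition}\label{pertdef}
A sequence $\{u_N\}_1^\infty$ of smooth functions on $[0,\infty)\times[0,\infty)$ is a \emph{perturbative solution} of (\ref{nls}) if, for every $N$, the function $u_N(\cdot,0)$ is of Schwartz class on $[0,\infty)$ and
\begin{align}\label{nlsN}
 iu_{Nt}+u_{Nxx}=2\lambda\{|u|^2u\}_N.
\end{align}
We set $g_{0N}(t)=u_N(0,t)$ and $g_{1N}(t)=u_{Nx}(0,t)$.
\end{definition}

\begin{theorem}\label{mainth}
Let $\{u_N\}_1^\infty$ be a perturbative solution of (\ref{nls}) and let
$$g_{0N}^b(t)=\sum_{n\in\Z}a_{N,n}e^{in\omega t},\qquad g_{1N}^b(t)=\sum_{n\in\Z}c_{N,n}e^{in\omega t},\qquad N\geq1,$$
be smooth $\tau$-periodic functions. Suppose that, for each $N\geq1$,
\begin{align}\label{conv}
&\lim_{t\to\infty}\big(g_{jN}(t)-g_{jN}^b(t)\big)=0,\qquad j=0,1,
\\ \label{L1}
&B_N:=\sup_{t\geq0}\|u_N(\cdot,t)\|_{L^1([0,\infty))}<\infty.
\end{align}
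Then there are functions $d_{N,n}(k)$, analytic in a neighborhood of $\bar D$, such that for all $N\geq1$ and $n\in\Z$,
\begin{align}\label{cNn}
 c_{N,n}&=H_{N,n}(k_1(n)),
\\ \label{dNn}
 d_{N,n}(k)&=\frac{c_{N,n}-H_{N,n}(k)}{4k^2+n\omega},\qquad k\in\bar D.
\end{align}
Here, with $a_n=\sum_N\epsilon^Na_{N,n}$, $c_n=\sum_N\epsilon^Nc_{N,n}$, and $d_n=\sum_N\epsilon^Nd_{N,n}$,
\begin{align}\label{Hdef}
 H_{N,n}(k)=\bigg\{2ika_n+\lambda\sum_{l,m\in\Z}\Big(2\bar a_la_m-(2ik\bar a_l+\bar c_l)d_m(k)\Big)d_{n+l-m}(k)\bigg\}_N.
\end{align}
The sums converge absolutely, and the singularity of (\ref{dNn}) at $k_1(n)$ is removable. These equations determine all the $c_{N,n}$'s from the $a_{N,n}$'s.
\end{theorem}

Multiplying the numerator and the denominator of (\ref{dNn}) by $i$ and expanding (\ref{Hdef}), one obtains the formulas as they are written in \cite[Theorem 3.2]{LF2}. That theorem assumes in addition that the differences in (\ref{conv}) are $O(t^{-7/2})$ and that $u_N(\cdot,t)$ is of Schwartz class for every $t$, so it is contained in Theorem \ref{mainth}. The variant for growing $L^1$ norms given in \cite[Remark 5.1]{LF2} is proved in Remark \ref{growthremark}.

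\subsection{Solving the recursion}\label{recsubsec}
The double sum in (\ref{Hdef}) is cubic in series without constant term. Hence $H_{N,n}$ involves the coefficients $c_{M,l}$ and $d_{M,m}$ only for $M<N$. Once these are known, (\ref{cNn}) gives $c_{N,n}$, and then (\ref{dNn}) gives $d_{N,n}(k)$, the value at $k_1(n)$ being fixed by continuity. This shows that the last sentence of the theorem follows from the rest.

\begin{example}
If $g_0^b=\epsilon e^{i\omega t}$, then $H_{1,1}=2ik$, so $c_{1,1}=-\sqrt\omega$ and $d_{1,1}=(2ik-\sqrt\omega)^{-1}$. The second order terms vanish. At third order $H_{3,1}=\lambda d_{1,1}$, so $c_{3,1}=-\lambda/(2\sqrt\omega)$, in agreement with \cite{LF2}.
\end{example}

\section{The Riccati equation}\label{riccatisec}
In this section $\{u_N\}_1^\infty$ is a perturbative solution satisfying (\ref{L1}). We construct the bounded solution $Q$.

Definition \ref{pertdef} says nothing about uniformity in $t$ for large $x$. In order to differentiate under an integral sign, we therefore begin with a routine lemma. Let $\mathcal B$ be the algebra of smooth functions on $[0,\infty)\times[0,\infty)$ which, together with each of their partial derivatives, are bounded on every strip $[0,\infty)\times[0,T]$.

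\begin{lemma}\label{reglemma}
Each $u_N$ belongs to $\mathcal B$.
\end{lemma}
\begin{proof}
By Sobolev's inequality and (\ref{nlsN}), it is enough to show that $u_N(\cdot,t)$ is bounded in $H^m([0,\infty))$ for $0\leq t\leq T$, for all $m\geq1$ and $T>0$. We use induction on $N$. Let $\chi$ be smooth with $\chi=0$ for $x\leq1$ and $\chi=1$ for $x\geq2$. On the whole line, $v=\chi u_N$ satisfies
$$iv_t+v_{xx}=f,\qquad f=2\lambda\chi\{|u|^2u\}_N+2\chi'u_{Nx}+\chi''u_N,$$
and by the induction hypothesis $f(\cdot,t)$ is bounded in $L^1\cap H^m$ for $t\leq T$. Multiply this equation by $e^{-i\xi x+i\xi^2t}(1-\chi(x/R))$, integrate by parts, and let $R\to\infty$. The terms containing derivatives of the cutoff are $O(1/R)$ by (\ref{L1}), so the Fourier transforms in $x$ satisfy
$$e^{i\xi^2t}\hat v(\xi,t)=\hat v(\xi,0)-i\int_0^te^{i\xi^2s}\hat f(\xi,s)\,ds.$$
Thus $\|v(\cdot,t)\|_{H^m}\leq\|v(\cdot,0)\|_{H^m}+\int_0^t\|f(\cdot,s)\|_{H^m}ds$. Since $u_N-v$ is smooth and vanishes for $x\geq2$, the lemma follows.
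\end{proof}

Define
\begin{align}\label{Fdef}
 F(g_0,g_1,Q)=2kg_0+ig_1-2i\lambda|g_0|^2Q-\lambda(2k\bar g_0-i\bar g_1)Q^2.
\end{align}
Observe that $\{F(g_0,g_1,Q)\}_N$ involves $Q_M$ only for $M<N$.

\begin{proposition}\label{Qprop}
There are functions $Q_N(t,k)$, defined for $t\geq0$ and $\im k>0$ and smooth in $t$, such that
\begin{align}\label{Qeq}
 Q_t+4ik^2Q=F(g_0,g_1,Q)\qquad\text{and}\qquad|Q_N(t,k)|\leq C_N,
\end{align}
where the constants $C_N$ are independent of $t$ and $k$.
\end{proposition}
\begin{proof}
Fix $k$ with $\im k>0$ and define $q_1,q_2,\dots$ recursively by
\begin{align}\label{qdef}
 q_N(x,t)=-\int_0^\infty e^{2iky}\{u-\lambda\bar uq^2\}_N(x+y,t)\,dy.
\end{align}
Since $|e^{2iky}|\leq1$, induction gives $|q_N|\leq C_N$, where
$$C_N=B_N+\sum_{j+l+m=N}B_jC_lC_m.$$
Since $e^{2iky}$ is integrable, Lemma \ref{reglemma} gives $q_N\in\mathcal B$, and an integration by parts yields
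\begin{align}\label{xpart}
 q_x=u-2ikq-\lambda\bar uq^2.
\end{align}

It remains to find $q_t$; this is the compatibility of the Lax pair of \cite{ZS} in scalar form. Let
$$L=\partial_x+2ik+2\lambda\bar uq,\qquad S=u_x-2\lambda|u|^2q+\lambda\bar u_xq^2.$$
Differentiation of (\ref{xpart}) gives
$$Lq_x=u_x-\lambda\bar u_xq^2,\qquad Lq_t=u_t-\lambda\bar u_tq^2.$$
When we compute $LS$ and eliminate $q_x$ by (\ref{xpart}), the terms of degree one and three in $q$ cancel, and we are left with
\begin{align*}
 LS&=(u_{xx}-2\lambda|u|^2u)+\lambda(\bar u_{xx}-2\lambda|u|^2\bar u)q^2+2ik(u_x-\lambda\bar u_xq^2)\\
 &=-iLq_t+2ikLq_x,
\end{align*}
where the second line uses (\ref{nls}). Hence $r=q_t-2kq_x-iS$ satisfies $Lr=0$. If $r_M=0$ for $M<N$, this means that $r_N(x,t)=r_N(0,t)e^{-2ikx}$. But $r_N\in\mathcal B$ while $e^{-2ikx}$ is unbounded, so $r_N=0$. Thus $r=0$, which in view of (\ref{xpart}) reads
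$$q_t+4ik^2q=F(u,u_x,q).$$
The proposition follows with $Q_N(t,k)=q_N(0,t)$.
\end{proof}

\section{Proof of Theorem \ref{mainth}}

\subsection{Motivation}
At order $N$, equation (\ref{Qeq}) is a linear ODE for $Q_N$ with a forcing built from lower orders. For $k\in D$ we have
\begin{align}\label{sign}
 \re(4ik^2)=-8\re k\,\im k<0,
\end{align}
so the homogeneous solution $e^{-4ik^2t}$ grows. A bounded solution is therefore determined by the future values of the forcing, and it must become periodic if the forcing does. For this reason no separate eigenfunction has to be constructed at $t=\infty$.

\subsection{Proof of the theorem}
\mbox{}

{\bf Step 1.} Define $Q_1^b,Q_2^b,\dots$ recursively by
\begin{align}\label{Qbdef}
 Q_N^b(t,k)=\frac{1}{e^{4ik^2\tau}-1}\int_0^\tau e^{4ik^2s}\{F(g_0^b,g_1^b,Q^b)\}_N(t+s,k)\,ds.
\end{align}
By induction, $Q_N^b$ is a quotient whose denominator is a power of $e^{4ik^2\tau}-1$ and whose numerator is smooth on $\R\times\C$, $\tau$-periodic in $t$, and entire in $k$. By (\ref{sign}), the denominator has no zeros in $D$. Differentiating (\ref{Qbdef}) and integrating by parts, we find, away from the zeros of the denominator,
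\begin{align}\label{Qbeq}
 Q^b_t+4ik^2Q^b=F(g_0^b,g_1^b,Q^b).
\end{align}

{\bf Step 2.} Fix $k\in D$. We claim that $w_N=Q_N-Q_N^b$ tends to zero as $t\to\infty$. Assume this for all orders below $N$. By (\ref{Qeq}) and (\ref{Qbeq}),
$$w_{Nt}+4ik^2w_N=h_N,\qquad h_N=\{F(g_0,g_1,Q)-F(g_0^b,g_1^b,Q^b)\}_N.$$
The function $F$ is a polynomial in its arguments and their conjugates, and the periodic arguments are bounded in $t$. Hence (\ref{conv}) and the induction hypothesis imply that $h_N\to0$. Since $w_N$ is bounded in $t$, (\ref{sign}) allows us to integrate the derivative of $e^{4ik^2s}w_N(t+s)$ over $0\leq s<\infty$. This gives
\begin{align}\label{wformula}
 w_N(t)=-\int_0^\infty e^{4ik^2s}h_N(t+s)\,ds,
\end{align}
and the right-hand side tends to zero as $t\to\infty$. The claim follows.

{\bf Step 3.} By Step 2, periodicity, and Proposition \ref{Qprop},
$$|Q_N^b(t,k)|=\lim_{j\to\infty}|Q_N(t+j\tau,k)|\leq C_N,\qquad t\in\R,\quad k\in D.$$
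A meromorphic function which is bounded in $D$ has no poles in $\bar D$. Thus, for every $t$, the singularities of $Q_N^b(t,\cdot)$ in $\bar D$ are removable. Cauchy's formula on a small circle around each of them shows that $Q_N^b$ is smooth in $(t,k)$ and analytic in $k$ for $k$ in a neighborhood of $\bar D$. By continuity, (\ref{Qbeq}) holds for all $k\in\bar D$.

{\bf Step 4.} Let
$$d_{N,n}(k)=\frac1\tau\int_0^\tau Q_N^b(t,k)e^{-in\omega t}dt.$$
These functions are analytic near $\bar D$. All the periodic functions in (\ref{Qbeq}) are smooth, so their Fourier series converge absolutely and may be multiplied term by term. The $n$th Fourier coefficients of $|g_0^b|^2Q^b$ and $\bar g_0^b(Q^b)^2$ are $\sum_{l,m}\bar a_la_md_{n+l-m}$ and $\sum_{l,m}\bar a_ld_md_{n+l-m}$, and similarly for $\bar g_1^b(Q^b)^2$. Therefore the $n$th Fourier coefficient of (\ref{Qbeq}) at order $N$ is
$$i(4k^2+n\omega)\,d_{N,n}(k)=ic_{N,n}-iH_{N,n}(k),\qquad k\in\bar D.$$
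This is (\ref{dNn}), and setting $k=k_1(n)$ gives (\ref{cNn}). Together with Section \ref{recsubsec}, this proves the theorem. \qed

\begin{remark}\label{growthremark}
Suppose that the differences in (\ref{conv}) are $O(t^{-A})$ for every $A$. Then (\ref{L1}) can be replaced by the assumption that each $\|u_N(\cdot,t)\|_{L^1}$ grows at most polynomially as $t\to\infty$.

Indeed, only large $t$ and finitely many orders are used at a time, so after shifting $t$ by a multiple of $\tau$ we may assume that the polynomial bounds hold for $t\geq0$. Section \ref{riccatisec} then applies with $C_N$ replaced by a polynomial in $t$, and (\ref{wformula}) remains valid. Restrict $k$ to a bounded subset of $D$. We claim that, uniformly for such $k$, $Q_N^b$ is bounded and $w_N=O(t^{-A})$ for every $A$. If this holds at lower orders, then $h_N=O(t^{-A})$ uniformly for every $A$. By (\ref{wformula}) we have $|w_N(t)|\leq\int_t^\infty|h_N(s)|ds$, so the same is true of $w_N$. Consequently $Q_N^b=Q_N-w_N$ is uniformly bounded for $t$ in one period, hence for all $t$. This proves the claim. Such local bounds in $k$ suffice to exclude poles in Step 3, and Step 4 is unchanged.
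\end{remark}

\begin{remark}
The preceding variant is relevant because (\ref{L1}) itself restricts the data. Multiplying the first order part of (\ref{Qeq}) by $e^{-in\omega t}$ and averaging over $0\leq t\leq T$, we find as $T\to\infty$ that
$$|2ka_{1,n}+ic_{1,n}|\leq C_1|4k^2+n\omega|,\qquad\im k>0.$$
For $n\leq0$ the right-hand side has two real zeros, counted with multiplicity. Thus (\ref{conv}) and (\ref{L1}) force $a_{1,n}=c_{1,n}=0$ for $n\leq0$.
\end{remark}

\end{document}
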